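\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title{On the Hall conductance of frustration-free Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Commuting projector Hamiltonians are known to have zero Hall conductance. We
prove the same for gapped, interacting, frustration-free lattice Hamiltonians
of finite range whose terms need not commute. The gaps with open boundary
conditions are allowed to close, at any subexponential rate. The main step is
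that a magnetic flux through the holes of the torus leaves such a Hamiltonian
exactly frustration-free.
\end{abstract}

\section{Introduction: the model and the main results.}
Let $\Lambda=(\bZ/L\bZ)^{d}$, $d\geq 2$, be the discrete torus with the maximum
distance, and let $B(x,r)=\{y:|x-y|\leq r\}$. Each site carries a
finite-dimensional spin, or finitely many fermionic modes. It also carries a
charge $n_{x}$, which is a self-adjoint on-site operator with integer spectrum
and $\|n_{x}\|\leq n_{*}$. For fermions all local operators are taken to be
even, so operators with disjoint supports always commute. We study Hamiltonians
\begin{equation}\label{model}
H=\sum_{x\in\Lambda}h_{x}\neq 0
\end{equation}
which are local, conserve the charge and are {\em frustration-free}:
\begin{equation}\label{local}
0\leq h_{x}\leq 1,\qquad h_{x}\mbox{ is supported in the cell }x+\{0,1\}^{d},
\end{equation}
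\begin{equation}\label{charge}
\Big[h_{x},\sum_{y}n_{y}\Big]=0,
\end{equation}
\begin{equation}\label{ff}
q\equiv\dim\ker H\geq 1.
\end{equation}
Nonnegative terms of any finite range are brought to the form (\ref{local}) by
grouping sites and rescaling. No translation invariance is assumed, and the
degeneracy $q$ is arbitrary.

Magnetic fluxes $\theta\in\bT^{d}=(\bR/2\pi\bZ)^{d}$ through the holes of
$\Lambda$ are introduced by twisting the terms on the cuts $\{x_{\mu}=L-1\}$.
With $Q_{x,\mu}=\sum n_{x+e}$, the sum being over $e\in\{0,1\}^{d}$ with
$e_{\mu}=1$, we put
\begin{equation}\label{twist}
H(\theta)=\sum_{x}h_{x}(\theta),\qquad
h_{x}(\theta)=e^{iR_{x}}h_{x}e^{-iR_{x}},\qquad
R_{x}=\sum_{\mu:\,x_{\mu}=L-1}\theta_{\mu}Q_{x,\mu}.
\end{equation}
Let $E_{1}(\theta)\leq E_{2}(\theta)\leq\dots$ be the eigenvalues of
$H(\theta)$, with multiplicity. If
\begin{equation}\label{open}
E_{q+1}(\theta)>E_{q}(\theta)\quad\mbox{for all }\theta,
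\end{equation}
the spectral projection $P(\theta)$ of the first $q$ eigenvalues defines a
vector bundle over $\bT^{d}$, the ground state bundle. For $d=2$ the Hall
conductance in units of $e^{2}/h$ is given by Kubo's formula, and its average
over the fluxes is $1/q$ times the Chern number of this bundle
\cite{ntw},\cite{as}:
\begin{equation}\label{hall}
\sigma(\theta)=\frac{2\pi i}{q}\tr\big(P[\partial_{1}P,\partial_{2}P]\big),
\qquad
\overline{\sigma}=\frac{1}{(2\pi)^{2}}\int_{\bT^{2}}\sigma(\theta)d\theta .
\end{equation}

Most exactly solvable models of gapped phases are frustration-free, as are the
parent Hamiltonians of tensor network states. It is a long-standing belief that
quantum Hall phases admit no such model (see e.g. \cite{lm}). Two cases are
understood. If the $h_{x}$ are commuting projections, $\overline{\sigma}=0$ by
a theorem of Kapustin and Fidkowski \cite{kf}, extended to almost local
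commuting projections in \cite{zlb}. For translation invariant free fermions
the corresponding statement follows from \cite{cmst},\cite{dr},\cite{read}. To
our knowledge the case of interacting, noncommuting terms has remained open.

We treat this case here, under a weak form of the local gap condition which is
customary for frustration-free systems. Let
$H_{x,r}=\sum_{y\in B(x,r)}h_{y}$, and let $P_{x,r}$ be the orthogonal
projection onto its kernel. Denote by $g(r)$ the largest number in $(0,1]$ such
that
\begin{equation}\label{g}
H_{x,2r}\geq g(r)(1-P_{x,r})\quad\mbox{for all }x.
\end{equation}
If the nonzero eigenvalues of all the open cubes $H_{x,r}$ are at least
$g_{0}\leq1$, then $g(r)\geq g_{0}$. Throughout, $\nu=3^{d}$.

\begin{theorem}\label{main}
Let $H$ satisfy (\ref{model})--(\ref{ff}) and $E_{q+1}(0)\geq\gamma>0$. Suppose
that for one integer $k\geq1$, with $r=\nu k$ and $4r+1<L$,
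\begin{equation}\label{scale}
g(r)>4(4r+1)^{d}\Big(1+\frac{\gamma}{\nu^{2}}\Big)^{-k}.
\end{equation}
Then:

i. $E_{q}(\theta)=0$ for all $\theta$.

ii. If (\ref{open}) holds, the ground state bundle is stably trivial, so all
its Chern classes vanish. In particular, for $d=2$,
\begin{equation}
\overline{\sigma}=0.
\end{equation}

iii. If $d=2$ and $E_{q+1}(\theta)\geq\gamma$ for all $\theta$, then
$|\sigma(\theta)|\leq Ke^{-\kappa L}$ for all $\theta$, where $K<\infty$ and
$\kappa>0$ depend only on $\gamma$ and $n_{*}$.
\end{theorem}

For a sequence of Hamiltonians with $L\to\infty$ and a uniform gap,
(\ref{scale}) holds for large $L$ as soon as $g(r)\geq e^{-o(r)}$ uniformly in
$L$. So the edges may be gapless, with any power law, and $\overline{\sigma}$
is still zero whenever it is defined. The next theorem shows that (\ref{open})
follows from either of the two usual sets of hypotheses at zero flux.

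\begin{theorem}\label{zero}
Consider a sequence of Hamiltonians (\ref{model})--(\ref{ff}) with
$L\to\infty$. Suppose that one of the following holds, where $n_{*}$,
$\alpha\in(0,1)$ and the other constants do not depend on $L$.

a. $g(r)\geq g_{0}>0$ for $1\leq r\leq L^{\alpha}$.

b. $E_{q+1}(0)\geq\gamma>0$, and for $1\leq r\leq L^{\alpha}$ one has
$g(r)\geq g_{0}r^{-s}$ with some $g_{0},s>0$. Moreover, for these $r$, for all
$x$ and all operators $O$ supported in $B(x,r)$,
\begin{equation}\label{ltqo}
\min_{c\in\bC}\|P_{x,2r}OP_{x,2r}-cP_{x,2r}\|\leq\omega(r)\|O\|,
\end{equation}
where $\omega$ is a fixed function decaying faster than any power.

Then there is $\gamma'>0$ such that, for large $L$,
$E_{q+1}(\theta)\geq\gamma'$ for all $\theta$ and all the conclusions of
Theorem \ref{main} hold. In particular, for $d=2$, $\overline{\sigma}=0$ and
$\sigma(0)$ is exponentially small in $L$.
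\end{theorem}

Case a. covers all models which are uniformly gapped with open boundary
conditions. Commuting projections have $g\equiv1$, so it contains the theorem
of \cite{kf} for large tori. The hypotheses in b. are a bulk gap, a polynomial
local gap and local topological order. These are the hypotheses of the
stability theory of frustration-free phases \cite{mz},\cite{nsy2}, which goes
back to \cite{bhm}. Thus this class contains no integer or fractional quantum
Hall system with nonzero Hall conductance. The persistence of the gap in
Theorem \ref{zero} is closely related to that theory in case b., and to finite
size criteria such as \cite{kn},\cite{kl} in case a. We give direct proofs.

The closest earlier result for noncommuting interactions that we know is due to
Lemm and Mozgunov \cite{lm}. They show that the open boundary gap of a
frustration-free system cannot scale like the inverse of its size, as it would
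for a chiral edge mode with linear dispersion. This restricts the edge
spectrum, but it does not determine the Hall conductance and it leaves room for
softer edge modes.

Concerning the hypotheses, chiral frustration-free models do exist if one gives
up the gap \cite{wtsc},\cite{dr}, the finite range \cite{spw}, or the finite
dimension of the sites \cite{dw}. For Theorem \ref{main}i., condition
(\ref{scale}) is optimal up to the rate of the exponential, as an example in
Section 2 shows. We do not know whether it can be dropped from Theorem
\ref{main}ii. By our result, in a counterexample $g(r)$ would have to decay
exponentially.

The proof in \cite{kf} is algebraic. It starts from the fact that commuting
projections still commute after the twist, so that $H(\theta)$ has integer
spectrum and $E_{q}(\theta)$ cannot leave zero. Without commutativity, the
methods of \cite{hm},\cite{bbdf} show that $E_{q}(\theta)$ is very small. This
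is not enough, since Chern bands of finite range can be arbitrarily flat. What
is needed is the exact equality in Theorem \ref{main}i.

We obtain it from the idea by which Nenciu \cite{nen2} (see also \cite{nen1})
controls the spectra of generalized Harper operators. A magnetic perturbation
is not small in norm, but on each ball a gauge transformation almost removes
it. So if the spectral problem can be localized to balls, information at zero
field carries over. In our case the gauge transformation removes the flux from
a ball exactly, and the difficulty lies in the localization. A many-body vector
$\varphi$ cannot be cut into pieces living on balls, and the errors have to
vanish together with the energy. We therefore localize the violations
$h_{x}(\theta)\varphi$ of the constraints instead of $\varphi$ itself. The tool
for this is the product of projections known from the detectability lemma
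\cite{aavl},\cite{aav}.

Once Theorem \ref{main}i. is available, the topology is settled by the
following fact. It is not new: it is the algebraic content of
\cite{cmst},\cite{dr},\cite{read},\cite{kf}. We include the short proof.

\begin{proposition}\label{alg}
Let $A(\theta)$, $\theta\in\bT^{d}$, be a Hermitian matrix whose entries are
trigonometric polynomials and whose rank is constant. Then the bundle
$\ker A(\theta)$ is stably trivial, i.e. its sum with some trivial bundle is
trivial.
\end{proposition}

\section{The proofs.}
{\em Proof of Theorem \ref{main}i.}

We first describe the mechanism. Let $\varphi$ have small energy for
$H(\theta)$, and apply to it, $k$ times over, the projections onto the kernels
of all the $h_{x}(\theta)$. This moves $\varphi$ only a little. Because of the
gap, the violation which remains at $x$ is exponentially small in $k$. It is
exactly zero if $\varphi$ had no violation in $B(x,r)$. By linearity it is
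therefore small {\em relative} to the distance from $\varphi$ to the ground
space of that ball. A gauge transformation and (\ref{g}) bound this distance by
the energy near $x$. Altogether the energy drops by a fixed factor, and
iteration leads to a vector of zero energy close to $\varphi$.

We start with the gauge transformations. For real functions
$a=(a_{1},\dots,a_{d})$ on $\bZ/L\bZ$, let $h_{x}^{a}$ be given by
(\ref{twist}) with $R_{x}=\sum_{\mu}a_{\mu}(x_{\mu})Q_{x,\mu}$, and let
$H^{a}=\sum_{x}h_{x}^{a}$. We call $\theta_{\mu}=\sum_{j}a_{\mu}(j)$ the fluxes
of $a$. Thus $H(\theta)$ is the case where each $a_{\mu}$ is concentrated at
$j=L-1$.

\begin{lemma}\label{gauge}
i. If $a$ and $b$ have the same fluxes, there is a unitary
$G=\exp(i\sum_{y}F(y)n_{y})$ such that $Gh_{x}^{a}G^{*}=h_{x}^{b}$ for all $x$.

ii. If $4r+1<L$, then (\ref{g}) holds for every $H^{a}$ with the same $g(r)$.
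Likewise, if (\ref{ltqo}) holds for $H$, it holds for $H^{a}$.
\end{lemma}

{\em Proof.} Since $b_{\mu}-a_{\mu}$ has zero sum, it equals
$f_{\mu}(j+1)-f_{\mu}(j)$ for some function $f_{\mu}$ on $\bZ/L\bZ$. Take
$F(y)=\sum_{\mu}f_{\mu}(y_{\mu})$. On the cell of $x$,
$$
\sum_{e}F(x+e)n_{x+e}=F(x)\sum_{e}n_{x+e}
+\sum_{\mu}(b_{\mu}-a_{\mu})(x_{\mu})Q_{x,\mu}.
$$
The first term on the right commutes with $h_{x}^{a}$ by (\ref{charge}), and so
do the charges outside the cell. This gives i. For ii., concentrate each
$b_{\mu}$ at a value which the coordinate $y_{\mu}$ does not take on $B(x,2r)$.
Then $Gh_{y}^{a}G^{*}=h_{y}$ for all $y\in B(x,2r)$. Since $G$ is a product of
on-site unitaries, it preserves supports, and ii. follows.

\medskip

Fix $\theta$. In the next two lemmas all operators, including $H_{x,r}$ and
$P_{x,r}$, are built from the $h_{x}(\theta)$. We do not assume there that
$H(\theta)$ has a nontrivial kernel. Let $p_{x}=1-P_{x,0}$ be the projection
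onto the range of $h_{x}(\theta)$, and
\begin{equation}
\tilde H(\theta)=\sum_{x}p_{x},\qquad
\mathcal{E}(\varphi)=\sum_{x}\|p_{x}\varphi\|^{2}.
\end{equation}
Then $h_{x}(\theta)\leq p_{x}$ and $\ker\tilde H(\theta)=\ker H(\theta)$. By
(\ref{twist}), $p_{x}$ is continuous in $\theta$. The projections $p_{x}$ and
$p_{y}$ commute if $|x-y|\geq2$, so each of them fails to commute with fewer
than $\nu$ others.

Colour $\bZ/L\bZ$ with three colours so that neighbours get different colours.
The product colouring splits $\Lambda$ into $\nu$ classes $\Lambda_{m}$, and
distinct points of one class are at distance at least $2$. Put
\begin{equation}
D_{m}=\prod_{x\in\Lambda_{m}}(1-p_{x}),\qquad D=D_{\nu}\cdots D_{1}.
\end{equation}
Each $D_{m}$ is an orthogonal projection. The following properties of $D$ are
known from \cite{aavl},\cite{aav}; the proof of ii. is the one in \cite{aav}.

\begin{lemma}\label{dl}
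For all vectors $\varphi$, all $x$ and all integers $\rho\geq0$:

i. $\|\varphi-D\varphi\|^{2}\leq\nu\,\mathcal{E}(\varphi)$.

ii. $\mathcal{E}(D\varphi)\leq\nu^{2}(\|\varphi\|^{2}-\|D\varphi\|^{2})$.

iii. $(1-P_{x,\rho})DP_{x,\rho+\nu}=0$.
\end{lemma}

{\em Proof.} We have $1-D=\sum_{m}D_{\nu}\cdots D_{m+1}(1-D_{m})$ and
$1-D_{m}\leq\sum_{x\in\Lambda_{m}}p_{x}$. So i. follows from the Cauchy-Schwarz
inequality.

For ii., number the factors $1-p_{j}$ of $D$ in the order in which they act,
and set $\varphi_{0}=\varphi$, $\varphi_{j}=(1-p_{j})\varphi_{j-1}$. Then
$p_{i}\varphi_{i}=0$. If $p_{j}$ commutes with $p_{i}$, then
$\|p_{i}\varphi_{j}\|\leq\|p_{i}\varphi_{j-1}\|$. In any case
$\|p_{i}\varphi_{j}\|\leq\|p_{i}\varphi_{j-1}\|+\|p_{j}\varphi_{j-1}\|$. Hence
$$
\|p_{i}D\varphi\|\leq\sum_{j:\,[p_{i},p_{j}]\neq0}\|p_{j}\varphi_{j-1}\|.
$$
Squaring and summing over $i$ gives
$\mathcal{E}(D\varphi)\leq\nu^{2}\sum_{j}\|p_{j}\varphi_{j-1}\|^{2}$. The last
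sum telescopes, because
$\|p_{j}\varphi_{j-1}\|^{2}=\|\varphi_{j-1}\|^{2}-\|\varphi_{j}\|^{2}$.

For iii., let $\varphi\in\Ran P_{x,\rho+1}$. The factors of $D_{m}$ commute
with each other. Those with index in $B(x,\rho+1)$ leave $\varphi$ fixed, and
the others commute with all $p_{y}$, $y\in B(x,\rho)$. So
$D_{m}\varphi\in\Ran P_{x,\rho}$. Applying this $\nu$ times proves iii.

\medskip

The next lemma is the main step. It excludes small nonzero eigenvalues.

\begin{lemma}\label{key}
Let $r=\nu k$, $4r+1<L$ and $\delta(\theta)=\max_{x}\|p_{x}D^{k}\|$. If
\begin{equation}\label{small}
4(4r+1)^{d}\delta(\theta)^{2}\leq g(r),
\end{equation}
then $\tilde H(\theta)$ has no eigenvalue in the interval
$(0,(4\nu k^{2})^{-1})$.
\end{lemma}

{\em Proof.} By Lemma \ref{dl}iii., $D^{k}$ maps $\Ran P_{x,r}$ into
$\Ran P_{x,0}$. This gives the exact localization identity
\begin{equation}\label{locid}
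p_{x}D^{k}=p_{x}D^{k}(1-P_{x,r}).
\end{equation}
From (\ref{locid}) and Lemma \ref{gauge}ii.,
$$
\|p_{x}D^{k}\varphi\|^{2}\leq\delta^{2}\|(1-P_{x,r})\varphi\|^{2}
\leq\frac{\delta^{2}}{g(r)}\langle\varphi,H_{x,2r}\varphi\rangle
\leq\frac{\delta^{2}}{g(r)}\sum_{y\in B(x,2r)}\|p_{y}\varphi\|^{2}.
$$
In the sum over $x$ each $y$ occurs $(4r+1)^{d}$ times. So by (\ref{small}),
\begin{equation}\label{contr}
\mathcal{E}(D^{k}\varphi)\leq\frac{1}{4}\mathcal{E}(\varphi)
\quad\mbox{for all }\varphi.
\end{equation}
Put $\psi_{j}=D^{jk}\varphi$. Using $1-D^{k}=\sum_{i=0}^{k-1}D^{i}(1-D)$, Lemma
\ref{dl}i. and (\ref{contr}), we get
$$
\|\psi_{j}-\psi_{j+1}\|\leq k\|(1-D)\psi_{j}\|
\leq k\nu^{1/2}2^{-j}\mathcal{E}(\varphi)^{1/2}.
$$
Thus $\psi_{j}$ converges to a vector $\psi$ with $\mathcal{E}(\psi)=0$ and
$\|\varphi-\psi\|^{2}\leq4\nu k^{2}\mathcal{E}(\varphi)$. Now let $\varphi$ be
a normalized eigenvector of $\tilde H(\theta)$ with eigenvalue $E>0$. It is
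orthogonal to $\psi\in\ker\tilde H(\theta)$, so
$1\leq\|\varphi-\psi\|^{2}\leq4\nu k^{2}E$. This proves Lemma \ref{key}.

\medskip

{\em End of proof of Theorem \ref{main}i.}

Take $\theta=0$ and let $P$ project onto $\ker H$. Then $DP=PD=P$ and
$\tilde H(0)\geq H\geq\gamma(1-P)$. If $P\varphi=0$, then also $PD\varphi=0$,
and Lemma \ref{dl}ii. gives
$$
\gamma\|D\varphi\|^{2}\leq\mathcal{E}(D\varphi)
\leq\nu^{2}(\|\varphi\|^{2}-\|D\varphi\|^{2}).
$$
So $\|D(1-P)\|^{2}\leq(1+\gamma/\nu^{2})^{-1}$. Since $p_{x}P=0$, it follows
that $\delta(0)^{2}\leq(1+\gamma/\nu^{2})^{-k}$. By (\ref{scale}) and the
continuity of $\delta$, (\ref{small}) holds for $\theta$ near $0$.

The $q$-th eigenvalue of $\tilde H(\theta)$ is continuous and vanishes at
$\theta=0$. By Lemma \ref{key} it vanishes on a neighbourhood of $0$. If $N$ is
the dimension of the Hilbert space, all minors of $H(\theta)$ of order $N-q+1$
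vanish on this neighbourhood. They are trigonometric polynomials, because the
$Q_{x,\mu}$ commute and have integer spectrum. Therefore they vanish
identically, and $\dim\ker H(\theta)\geq q$ for all $\theta$.

\medskip

{\em Remark.} A bound $g(r)\geq e^{-Cr}$ with an arbitrary $C$ is not
sufficient. Take $L$ even, one fermionic mode $c_{x}$ per site and
$n_{x}=c_{x}^{*}c_{x}$. Put $h_{x}=n_{x}$ off the first coordinate axis. At the
sites $j$ of this axis put $h_{j}=\frac{4}{5}b_{j}^{*}b_{j}$, where
$$
b_{j}=c_{j+1}-\tfrac{1}{2}c_{j}\quad(0\leq j<L/2),\qquad
b_{j}=c_{j}-\tfrac{1}{2}c_{j+1}\quad(-L/2\leq j<0).
$$
The only one-particle zero mode is $f(j)=2^{-|j|}$, so $q=2$. Solving the
recursions outwards from $j=0$ shows that a one-particle state with $f(0)=0$
has energy at least $\|f\|^{2}/5$. Hence $E_{3}(0)\geq1/5$. On an arc of length
$O(r)$ the inhomogeneous recursion can be solved with a loss $e^{O(r)}$, so
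$g(r)\geq e^{-Cr}$ for $r\geq1$, $4r+1<L$. But for $\theta_{1}\notin2\pi\bZ$
the twisted recursion has no nonzero periodic solution, and $E_{2}(\theta)>0$.

\medskip

{\em Proof of Theorem \ref{main}ii.} By part i. and (\ref{open}), $H(\theta)$
has constant rank $N-q$ and $P(\theta)$ is the projection onto its kernel. So
Proposition \ref{alg} applies to $A=H$.

\medskip

{\em Proof of Proposition \ref{alg}.} Let $A$ have size $N$ and rank $\rho$.
Put $z_{\mu}=e^{i\theta_{\mu}}$ and multiply $A$ by a monomial, so that its
entries lie in $\mathcal{R}=\bC[z_{1},\dots,z_{d}]$. On the torus this changes
neither its kernel nor its range. The minors of order $\rho+1$ vanish on the
torus, hence identically. Let $M=\mathcal{R}^{N}/A\mathcal{R}^{N}$. By
Hilbert's syzygy theorem \cite{eis}, every finitely generated
$\mathcal{R}$-module has a finite resolution by free modules of finite rank. So
there is an exact sequence
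\begin{equation}\label{res}
0\to\mathcal{R}^{m_{n}}\to\dots\to\mathcal{R}^{m_{1}}\to\mathcal{R}^{m_{0}}
\to M\to0.
\end{equation}
Let $z$ be a point of the torus. Some minor of order $\rho$ is nonzero at $z$,
so it is invertible in the local ring $\mathcal{R}_{z}$. Since the larger
minors vanish, row and column operations over $\mathcal{R}_{z}$ bring $A$ to
the form $1_{\rho}\oplus0$. Thus the localization $M_{z}$ is free. The
localization of (\ref{res}) then splits, and so it remains exact when evaluated
at $z$.

The maps in (\ref{res}) are induced by polynomial matrices. We have therefore
obtained a sequence of continuous vector bundles over $\bT^{d}$ which is exact
in each fibre. All its terms are trivial bundles except the last one, which is
$\bC^{N}/\Ran A(\theta)\simeq\ker A(\theta)$. Splitting the sequence by
orthogonal complements gives
$$
\ker A\oplus\bC^{m_{1}+m_{3}+\cdots}\simeq\bC^{m_{0}+m_{2}+\cdots},
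$$
which proves the proposition.

\medskip

{\em Proof of Theorem \ref{main}iii.} From now on $K<\infty$ and $\kappa>0$
denote constants which may change from line to line. They depend only on $d$
and on the constants in the hypotheses, and not on $L$ or $\theta$.

We use the Lieb-Robinson bound \cite{lr} (for fermions see \cite{nsy1}) in the
following standard form. There is $v<\infty$, depending only on $d$, such that
if the terms of a Hamiltonian $H'$ satisfy (\ref{local}), $A$ is supported in
the cell of $x$ and $\ell\geq2$, then
\begin{equation}\label{LR}
\|e^{iuH'}Ae^{-iuH'}-\tau_{u}(A)\|\leq Ke^{v|u|-\ell}\|A\|,\qquad
\tau_{u}(A)=e^{iuH'_{x,\ell-1}}Ae^{-iuH'_{x,\ell-1}}.
\end{equation}
Let $w$ be the centred Gaussian probability density of variance $\ell$, and put
\begin{equation}\label{ST}
S_{x}(A)=\int w(u)\tau_{u}(A)du,\qquad
T_{x}(A)=\int w(u)\int_{0}^{u}\tau_{t}(A)dt\,du.
\end{equation}
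For self-adjoint $A$ these operators are self-adjoint and supported in
$B(x,\ell)$. Their norms are at most $\|A\|$ and $\ell^{1/2}\|A\|$,
respectively. They are the usual filters of quasi-adiabatic continuation (see
e.g. \cite{hm}).

\begin{lemma}\label{filter}
Let $P'$ project onto $\ker H'$. Suppose that $H'\geq\frac{\gamma}{2}(1-P')$
and $P'AP'=0$, and let $\varphi$ be a normalized eigenvector of $H'$. Then each
of
$$
|\langle\varphi,(A-S_{x}(A))\varphi\rangle|,\qquad\|S_{x}(A)P'\|,\qquad
\|iT_{x}(A)P'+H'^{-1}AP'\|
$$
is at most $Ke^{-\kappa\ell}\|A\|$. Here $H'^{-1}$ is the inverse on
$\Ran(1-P')$.
\end{lemma}

{\em Proof.} Replace $\tau$ in (\ref{ST}) by the evolution under $H'$, and call
the results $\overline{S}$ and $\overline{T}$. We use (\ref{LR}) for
$|u|\leq\ell/(2v)$ and the Gaussian tail for the other $u$. This shows that the
replacement costs at most $Ke^{-\kappa\ell}\|A\|$ in norm. Now
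$\langle\varphi,\overline{S}\varphi\rangle=\langle\varphi,A\varphi\rangle$ and
$$
\overline{S}P'=e^{-\ell H'^{2}/2}AP',\qquad
i\overline{T}P'=-H'^{-1}(1-e^{-\ell H'^{2}/2})AP'.
$$
Since $AP'=(1-P')AP'$, the gap gives
$\|e^{-\ell H'^{2}/2}AP'\|\leq e^{-\ell\gamma^{2}/8}\|A\|$, and the lemma
follows.

\medskip

Since $\overline{\sigma}=0$, it is enough to show that $\sigma(\theta)$ is
constant up to an exponentially small error. We follow the argument of
\cite{hm},\cite{bbdf}. We may assume that $L$ is large, and we take
$\ell=\lfloor L/20\rfloor$. The sign $\approx$ means equality up to
$Ke^{-\kappa L}$ in norm; powers of $L$ are absorbed in this error.

On the cut $x_{\mu}=L-1$ we have
$\partial_{\mu}h_{x}(\theta)=i[Q_{x,\mu},h_{x}(\theta)]$, and off the cut this
derivative is zero. As $h_{x}(\theta)P(\theta)=0$, it follows that
$P(\partial_{\mu}h_{x})P=0$. Differentiating $HP=0$ and $P^{2}=P$ gives
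$(\partial_{\mu}P)P=-H^{-1}(\partial_{\mu}H)P$. So by Lemma \ref{filter} with
$H'=H(\theta)$,
\begin{equation}\label{gen}
(\partial_{\mu}P)P\approx iW_{\mu}P,\qquad
W_{\mu}=\sum_{x:\,x_{\mu}=L-1}T_{x}(\partial_{\mu}h_{x}(\theta)).
\end{equation}
From (\ref{gen}) and its adjoint,
$\sigma(\theta)\approx2\pi iq^{-1}\tr(P[W_{1},W_{2}])$.

Let $x_{*}$ be the point where the two cuts cross. Only the terms of $W_{1}$
and $W_{2}$ with $x\in B(x_{*},2\ell)$ contribute to the commutator. Let $G$ be
the unitary of Lemma \ref{gauge}i. which moves both cuts by
$\lfloor L/2\rfloor$. It commutes with the $Q_{x,\mu}$, and
$Gh_{y}(\theta)G^{*}=h_{y}$ for $y\in B(x_{*},3\ell)$. Hence
$O=G[W_{1},W_{2}]G^{*}$ does not depend on $\theta$. It is supported in
$B(x_{*},3\ell)$, its norm is bounded by a power of $L$, and
$$
\sigma(\theta)\approx2\pi iq^{-1}\tr(P'(\theta)O),\qquad P'=GPG^{*}.
$$
Here $P'$ is the ground state projection of the Hamiltonian with the moved
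cuts. It satisfies (\ref{gen}) with operators $W'_{\mu}$ supported within
distance $\ell$ of the moved cuts, and these commute with $O$. Writing
$\partial_{\mu}P'=(\partial_{\mu}P')P'+P'\partial_{\mu}P'$, we find
$$
q^{-1}\partial_{\mu}\tr(P'O)\approx iq^{-1}\tr([W'_{\mu},P']O)=0.
$$
Integration over $\theta$ completes the proof of Theorem \ref{main}.

\medskip

{\em Proof of Theorem \ref{zero}.} In both cases, for any fixed positive value
of $\gamma$, (\ref{scale}) holds with a fixed $k$ once $L$ is large. So we only
have to bound $E_{q+1}(\theta)$ from below, uniformly in $\theta$ and $L$.

{\em Case a.} Fix $k$ so that $4(4r+1)^{d}(1+g_{0}/\nu^{2})^{-k}\leq g_{0}$,
where $r=\nu k$. Let $L$ be large and let $\theta$ be arbitrary. For
$0\leq\rho\leq r$, Lemma \ref{gauge}ii. and Lemma \ref{dl}ii. give
$$
g_{0}\|(1-P_{x,\rho})D\varphi\|^{2}\leq\mathcal{E}(D\varphi)
\leq\nu^{2}\big(\|\varphi\|^{2}-\|(1-P_{x,\rho})D\varphi\|^{2}\big).
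$$
(For $\rho=0$ the first inequality only uses $g_{0}\leq1$.) Thus
$\|(1-P_{x,\rho})D\|^{2}\leq(1+g_{0}/\nu^{2})^{-1}$. By Lemma \ref{dl}iii.,
$$
p_{x}D^{k}=(1-P_{x,0})D\,(1-P_{x,\nu})D\cdots(1-P_{x,(k-1)\nu})D.
$$
Hence $\delta(\theta)^{2}\leq(1+g_{0}/\nu^{2})^{-k}$, and Lemma \ref{key}
applies for every $\theta$. By the continuity of the eigenvalues,
$\dim\ker\tilde H(\theta)=q$ for all $\theta$. Finally, summing
$H_{x,2}\geq g_{0}(1-P_{x,1})\geq g_{0}p_{x}$ over $x$ gives
$5^{d}H(\theta)\geq g_{0}\tilde H(\theta)$. So one can take
$\gamma'=g_{0}5^{-d}(4\nu k^{2})^{-1}$.

{\em Case b.} By Theorem \ref{main}i., $E_{q}(\theta)=0$ for all $\theta$ when
$L$ is large. Fix $\theta\in[-\pi,\pi]^{d}$. For $t\in[0,1]$ let $H_{t}=H^{a}$
with the constant functions $a_{\mu}=t\theta_{\mu}/L$. By Lemma \ref{gauge}i.,
$H_{t}$ is unitarily equivalent to $H(t\theta)$. We have
\begin{equation}\label{current}
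\frac{dH_{t}}{dt}=\frac{1}{L}\sum_{x}J_{x},\qquad
J_{x}=i\sum_{\mu}\theta_{\mu}[Q_{x,\mu},h_{x}^{a}],\qquad\|J_{x}\|\leq K.
\end{equation}
Fix $0<\beta<\min\{\alpha,1/(d+s)\}$ and take $\ell=\lfloor L^{\beta}\rfloor$.

Put $E(t)=E_{q+1}(t\theta)$ and consider a value of $t$ with
$E(t)\geq\gamma/2$. Let $\varphi$ be a normalized eigenvector of $H_{t}$ with
eigenvalue $E(t)$. Let $P\neq0$ project onto $\ker H_{t}$, and let
$\Pi_{x}\geq P$ project onto the kernel of $(H_{t})_{x,2\ell}$. Since
$PJ_{x}P=0$, Lemma \ref{filter} applies with $H'=H_{t}$. So
$O_{x}=S_{x}(J_{x})$ satisfies
\begin{equation}\label{Ox}
|\langle\varphi,(J_{x}-O_{x})\varphi\rangle|+\|O_{x}P\|\leq Ke^{-\kappa\ell}.
\end{equation}
By (\ref{ltqo}) and Lemma \ref{gauge}ii., there is a number $c$ with
$\|\Pi_{x}O_{x}^{2}\Pi_{x}-c\Pi_{x}\|\leq K\omega(\ell)$. Compressing this to
$\Ran P$ gives $|c|\leq\|O_{x}P\|^{2}+K\omega(\ell)$. Therefore
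\begin{equation}
\|O_{x}\Pi_{x}\|\leq K\zeta,\qquad\zeta=e^{-\kappa\ell}+\omega(\ell)^{1/2}.
\end{equation}
Write
$O_{x}=(1-\Pi_{x})O_{x}(1-\Pi_{x})+\Pi_{x}O_{x}+(1-\Pi_{x})O_{x}\Pi_{x}$. Using
(\ref{Ox}) and once more Lemma \ref{gauge}ii., we obtain
$$
|\langle\varphi,J_{x}\varphi\rangle|
\leq K\|(1-\Pi_{x})\varphi\|^{2}+K\zeta
\leq\frac{K}{g(2\ell)}\langle\varphi,(H_{t})_{x,4\ell}\,\varphi\rangle+K\zeta.
$$
Now $\sum_{x}(H_{t})_{x,4\ell}=(8\ell+1)^{d}H_{t}$, so by (\ref{current}),
\begin{equation}\label{slope}
\Big|\Big\langle\varphi,\frac{dH_{t}}{dt}\varphi\Big\rangle\Big|
\leq K\frac{\ell^{d+s}}{L}E(t)+KL^{d-1}\zeta\leq\eta_{L}(1+E(t)).
\end{equation}
Here $\eta_{L}$ does not depend on $t$ or $\theta$. It tends to zero as
$L\to\infty$, by the choice of $\beta$ and the decay of $\omega$.

The family $H_{t}$ is analytic, so $E(t)$ is continuous and piecewise analytic.
Outside a finite set, the Feynman-Hellmann formula gives
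$E'(t)=\langle\varphi,\frac{dH_{t}}{dt}\varphi\rangle$ for some normalized
eigenvector $\varphi$ with eigenvalue $E(t)$. Let $[0,t_{*}]$ be the largest
subinterval of $[0,1]$ containing $0$ on which $E\geq\gamma/2$. Integrating
(\ref{slope}) gives
$$
1+E(t_{*})\geq e^{-\eta_{L}}(1+\gamma).
$$
For large $L$ this implies $E(t_{*})>\gamma/2$, and hence $t_{*}=1$. Thus
$E_{q+1}(\theta)\geq\gamma/2$ for all $\theta$, and Theorem \ref{zero} is
proved.

\end{document}
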